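\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\QH}{\widetilde{\mathrm{QH}}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}

\title[Quasi-morphisms from winding numbers]{Quasi-morphisms on surface diffeomorphism groups from winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bowden--Hensel--Webb that $\Diff_0(S)$ carries an infinite dimensional space of unbounded quasi-morphisms when $S$ is a closed oriented surface of positive genus. The quasi-morphisms count annuli in which a curve winds many times. The proof treats all genera at once and uses no curve graphs, hyperbolicity or pseudo-Anosov maps.
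\end{abstract}

\maketitle

\section{Introduction}

Burago--Ivanov--Polterovich \cite{BIP} showed that the identity component $\Diff_0(M)$ of the diffeomorphism group is uniformly perfect when $M$ is a sphere or a closed $3$-manifold, so that all of its quasi-morphisms are bounded. They asked what happens for the closed oriented surface $S_g$ of genus $g\geq 1$. Bowden, Hensel and Webb gave the answer.

\begin{theorem}[{\cite[Theorem 1.2]{BHW}}]\label{thm:main}
If $g\geq 1$, then $\QH(\Diff_0(S_g))$ has infinite dimension.
\end{theorem}

\noindent We write $\QH(G)$ for the quotient of the space of quasi-morphisms on $G$ by the bounded functions.

The proof in \cite{BHW} studies the action on the fine curve graph. It rests on the uniform hyperbolicity of non-separating curve graphs \cite{Ras}, on theorems of Masur--Minsky \cite{MM1} and Kra \cite{Kra} about pseudo-Anosov maps, and on the Bestvina--Fujiwara criterion \cite{BF}. The later variants and extensions known to us \cite{KK,BHW2,Boke,JL} also construct a hyperbolic graph and then apply \cite{BF}.

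The proof given here needs none of these results. Its topological input is the Jordan curve theorem and elementary covering space theory. It produces explicit quasi-morphisms $\varphi_K$ of defect at most $9$, one for each integer $K\geq 20$, which are unbounded on the powers of
\[ f_K=(T^{9K}h)^2\,(T^{-6K}h)^3\in\Diff_0(S_g). \]
Here $T$ is a Dehn twist in a non-separating annulus $A$, and $h$ slides a curve $\beta$ crossing $A$ once eleven times along itself. In particular the failure of uniform perfectness takes the following concrete form.

\begin{corollary}\label{cor:cl}
For $K\geq 20$ and $m\geq 1$, the element $f_K^m$ is not a product of fewer than $m/36$ commutators in $\Diff_0(S_g)$.
\end{corollary}

\subsection*{Outline of Proof}
For diffeomorphisms $a$ and $x$, let $t_a(x)$ be the number of turns that the curve $x\beta$ makes as it crosses the annulus $aA$. As in \cite{BHW}, curves are not taken up to isotopy. The numbers $t_a(x)$ are a version of the annular projections of Masur--Minsky \cite{MM2}; for projections of actual curves see also Long--Tan \cite{LT} and Hensel--Le Roux \cite{HL}. We show that $t_a$ and $t_b$ satisfy Behrstock's inequality \cite{Beh} once $aA$ and $bA$ cross each other often enough in a cyclic cover (Proposition~\ref{prop:twist}). The argument adapts Leininger's proof of that inequality, recorded in \cite{Man}.

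The closest earlier work is that of Jia--Long \cite{JL}. In genus at least two, they prove a Behrstock inequality for actual non-annular subsurfaces, use it to build a hyperbolic graph, and obtain quasi-morphisms from \cite{BF}. We use annuli, and pass from the inequality to quasi-morphisms directly.

\subsection*{Building quasi-morphisms}
The conditions ``winds little'' and ``winds a lot'' define the two sides of a wall, and Behrstock's inequality implies that suitable walls never cross. We count the longest chain of walls leading from $1$ to $f$, and subtract the same count from $f$ to $1$ (Lemma~\ref{lem:count}). This is Brooks' construction \cite{Brooks}, in a half-space form similar to that of Fern\'os--Forester--Tao \cite{FFT}. Chains are glued in a similar way by Petyt--Spriano--Zalloum \cite{PSZ}.

\subsection*{Constructing test elements}
The exponents of $T$ in $f_K$ add up to zero, but the positive ones are larger than the negative ones. We show that no annulus sees much more twisting under $f_K^m$ than it sees under a single factor (Lemma~\ref{lem:onestep}). Walls of width $7K$ are therefore passed in one direction only. For the use of projections to detect the sign of a Dehn twist in mapping class groups, compare Bestvina--Bromberg--Fujiwara \cite{BBF}.

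\section{Background}

\subsection{Quasi-morphisms}
A function $\varphi$ from a group $G$ to $\R$ is a \emph{quasi-morphism of defect at most $D$} if $|\varphi(ff')-\varphi(f)-\varphi(f')|\leq D$ for all $f,f'\in G$.

\subsection{Walls and counting quasi-morphisms}
A \emph{wall} in a set $X$ is an ordered pair $W=(W^-,W^+)$ of disjoint subsets, its \emph{sides}. The sides need not cover $X$. Two walls \emph{cross} if each side of one meets each side of the other. Write
\[ V<W \quad\text{if}\quad V^+\cup W^-=X. \]
This implies $V^-\subset W^-$, so the relation is transitive.

Fix a family $\W$ of walls. For $P,Q\subset X$, a \emph{chain from $P$ to $Q$} is a sequence $W_1<\dots<W_n$ in $\W$ with $P\subset W_i^-$ and $Q\subset W_i^+$ for all $i$. Let $N(P,Q)\in[0,\infty]$ be the supremum of the lengths of such chains. In the arguments of $N$ we omit the braces around singletons.

\begin{lemma}\label{lem:count}
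Let a connected topological group $G$ act on a set $X$, preserving a family $\W$ of walls no two of which cross. Let $o\in X$, and suppose that $N(o,fo)=0$ for all $f$ in a neighborhood of the identity. Then
\[ \varphi(f)=N(o,fo)-N(fo,o) \]
is a well-defined quasi-morphism on $G$ of defect at most $9$.
\end{lemma}

\begin{proof}
We first show that for all $x,y,z\in X$,
\begin{equation}\label{eq:split}
N(x,y)-1\;\leq\; N(x,\{y,z\})+N(\{x,z\},y)\;\leq\; N(x,y)+2.
\end{equation}
Given a chain from $x$ to $y$, discard the first wall $W$ with $z\notin W^+$, if there is one. The earlier walls have $z$ on their positive side, and the later ones have $z$ on their negative side. This proves the left inequality.

For the right one, take chains $V_1<\dots<V_m$ from $x$ to $\{y,z\}$ and $W_1<\dots<W_n$ from $\{x,z\}$ to $y$. Each is a chain from $x$ to $y$, so we may assume $m,n\geq 2$. We have
\[ x\in V_m^-\cap W_1^-,\qquad y\in V_m^+\cap W_1^+,\qquad z\in V_m^+\cap W_1^-. \]
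As $V_m$ and $W_1$ do not cross, $V_m^-\cap W_1^+$ is empty. Any point outside $V_{m-1}^+\cup W_2^-$ would lie in this set. Hence $V_1<\dots<V_{m-1}<W_2<\dots<W_n$ is a chain from $x$ to $y$, and \eqref{eq:split} follows.

In particular $N(x,y)\leq N(x,z)+N(z,y)+1$. The function $N$ is $G$-invariant, and every element of $G$ is a product of elements of the given neighborhood. So $N$ is finite on pairs of points of $Go$.

Now let $x,y,z\in Go$. Put $c(x,y)=N(x,y)-N(y,x)$ and
\[ e_x=N(x,\{y,z\})-N(\{y,z\},x), \]
and define $e_y,e_z$ by permuting the letters. By \eqref{eq:split}, $c(x,y)$ is within $3$ of $e_x-e_y$. Summing cyclically gives $|c(x,y)+c(y,z)+c(z,x)|\leq 9$. For $(x,y,z)=(o,fo,ff'o)$ this is the claim.
\end{proof}

\section{Twisting in annuli}

Let $S=S_g$ with $g\geq 1$, and let $G=\Diff_0(S)$. Fix a non-separating embedded annulus $A=(\R/\Z)\times[0,1]\subset S$ with positively oriented coordinates $(s,r)$. Its \emph{bottom} and \emph{top} are the circles $\alpha_0=\{r=0\}$ and $\alpha_1=\{r=1\}$. Fix disjoint smooth simple closed curves $\beta,\beta'$ that meet $A$ exactly in the segments $\{s=0\}$ and $\{s=1/2\}$ respectively, and orient them so that $r$ increases along these segments.

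Let $T$ be the Dehn twist given on $A$ by $T(s,r)=(s+\rho(r),r)$. Here $\rho\colon[0,1]\to[0,1]$ is smooth, equals $0$ near $0$ and $1$ near $1$, and has positive derivative wherever $0<\rho<1$. Let $\Gamma$ be the group generated by $G$ and $T$. Its elements preserve the orientation of $S$.

\subsection{A cyclic cover}
Let $\theta\colon S\to\R/\Z$ be equal to $r$ on $A$ and to $0$ elsewhere. It has degree one on $\beta$ and on $\beta'$. It lifts to a function $H\colon\hat S\to\R$ on an infinite cyclic cover, with $H\circ\tau=H+1$ for a generator $\tau$ of the deck group.

The surface $\hat S$ is a row of copies $A_j$ of $A$, for $j\in\Z$, alternating with copies of the connected surface $S-A$. The function $H$ runs through $[j,j+1]$ on $A_j$ and is constant on each of the other pieces. We will use three consequences of this description.
\begin{itemize}
\item The sets $\{H\geq c\}$ and $\{H\leq c\}$ are connected.
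\item Each boundary circle of $A_j$ separates $\{H<j\}$ from $\{H>j+1\}$.
\item An arc meeting both boundary circles of $A_j$ has a subarc that joins them and whose interior lies in the interior of $A_j$.
\end{itemize}

Since $\theta\circ T=\theta$, every $a\in\Gamma$ preserves the homotopy class of $\theta$. So $a$ has a lift $\hat a$, which commutes with $\tau$. The function $H_a=H\circ\hat a^{-1}$ is determined by $a$ up to adding an integer. The differences $H_a-H_b$ descend to $S$, and
\[ d(a,b)=\max(H_a-H_b)-\min(H_a-H_b) \]
is a left-invariant pseudo-metric on $\Gamma$ with $d(1,T^k)=0$ for all $k$. It is a variant of the crossing number used in \cite{BHMMW}.

A \emph{crossing} of an annulus is an embedded arc that joins its two boundary circles and whose interior lies in the interior of the annulus.

\begin{lemma}\label{lem:far}
If $d(a,b)>5$, then there are lifts $A'$ of $aA$ and $A''$ of $bA$ such that each boundary circle of $A''$ contains a crossing of $A'$.
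\end{lemma}

\begin{proof}
Let $A''=\hat bA_0$, and let $\lambda$ and $\mu$ be the minimum and maximum of $H_a-H_b$. Translating by powers of $\tau$, we see that $\mu$ is attained at a point with $-1\leq H_b<0$. The connected set $\{H_a\geq\mu-1\}$ contains this point and also points with $H_b>1$, so it meets both boundary circles of $A''$. Likewise $\lambda$ is attained at a point with $1<H_b\leq 2$, so $\{H_a\leq\lambda+2\}$ meets both circles. Since $\mu-\lambda>5$, there is an integer $j$ with $\lambda+2<j<j+1<\mu-1$. Take $A'=\hat aA_j$.
\end{proof}

\subsection{Winding numbers}
For $a\in\Gamma$, use $a$ to carry the coordinates $(s,r)$ to $aA$. The \emph{winding number} $w(p)\in\R$ of a crossing $p$ of $aA$ is the total change of $s$ along $p$, from bottom to top.

\begin{lemma}\label{lem:wind}
Let $p,q$ be crossings of $aA$ with finitely many common points, both oriented from bottom to top. If $q$ passes from the left of $p$ to its right at no more than $m$ points, then $w(q)-w(p)\leq m+1$. In particular, $|w(q)-w(p)|\leq m+1$ if the interiors of $p$ and $q$ share at most $m$ points.
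\end{lemma}

\begin{proof}
Choose lifts $\tilde p,\tilde q$ to the strip $\R\times[0,1]$. The integers $j$ for which $\tilde q$ starts strictly to the left of $\tilde p+(j,0)$ and ends strictly to its right are those in an open interval of length $w(q)-w(p)$, if this number is positive. So there are at least $w(q)-w(p)-1$ of them. Each of these translates separates the strip, so $\tilde q$ passes it somewhere from left to right. The translates are disjoint, so we obtain distinct points of $\tilde q$, and hence of $q$.
\end{proof}

A crossing contained in an oriented curve is \emph{upward} if the curve traverses it from bottom to top. For $a,x\in\Gamma$, each of the curves $x\beta$ and $x\beta'$ lifts to a line along which $H_a$ goes from $-\infty$ to $+\infty$. Each therefore contains an upward crossing of $aA$. By uniform continuity it contains only finitely many.

\begin{definition}
For $a,x\in\Gamma$, let $t_a(x)$ be the largest winding number of an upward crossing of $aA$ contained in $x\beta$.
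\end{definition}

The number $t_a(x)$ depends on $x$ only through the oriented curve $x\beta$, and
\[ t_{fa}(fx)=t_a(x),\qquad t_x(xT^k)=k \qquad (f\in\Gamma,\ k\in\Z). \]
Distinct crossings in $x\beta$ have disjoint interiors, $x\beta'$ misses $x\beta$, and each $x\alpha_i$ meets $x\beta$ once. So for a crossing $p$ of $aA$, Lemma~\ref{lem:wind} gives
\begin{equation}\label{eq:compare}
|w(p)-t_a(x)|\leq
\begin{cases}
1&\text{if $p\subset x\beta$ or $p\subset x\beta'$,}\\
2&\text{if $p\subset x\alpha_0$ or $p\subset x\alpha_1$.}
\end{cases}
\end{equation}

\begin{proposition}\label{prop:twist}
Let $a,b,x\in\Gamma$ and $k\in\Z$.
\begin{enumerate}[(i)]
\item If $d(a,b)>5$ and $|t_a(x)-t_a(b)|>4$, then $|t_b(x)-t_b(a)|\leq 4$.
\item If $d(a,x)>5$, then $|t_a(xT^k)-t_a(x)|\leq 4$.
\item We always have $\min(k,0)-2\leq t_a(xT^k)-t_a(x)\leq\max(k,0)+2$.
\item If $x\beta$ is disjoint from $\beta'$, then $|t_a(x)-t_a(1)|\leq 2$.
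\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $A',A''$ as in Lemma~\ref{lem:far}. The two crossings it provides project to crossings $p_0\subset b\alpha_0$ and $p_1\subset b\alpha_1$ of $aA$. Let $p\subset x\beta$ be a crossing of $aA$ with $w(p)=t_a(x)$. By \eqref{eq:compare} we have $|w(p)-w(p_i)|>2$, so $p$ meets both $p_0$ and $p_1$ by Lemma~\ref{lem:wind}. As $A'$ projects homeomorphically to $aA$, the lift of $p$ to $A'$ meets both boundary circles of $A''$. Hence $p$ contains a crossing $q$ of $bA$.

By Lemma~\ref{lem:far} with $a$ and $b$ exchanged, $a\alpha_0$ contains a crossing $q'$ of $bA$. The interior of $q$ lies in the interior of $aA$, so it misses $q'$. With winding numbers now measured in $bA$, Lemma~\ref{lem:wind} and \eqref{eq:compare} give
\[ |t_b(x)-w(q)|\leq 1,\qquad |w(q)-w(q')|\leq 1,\qquad |w(q')-t_b(a)|\leq 2. \]

(ii) By Lemma~\ref{lem:far}, the circle $x\alpha_0=xT^k\alpha_0$ contains a crossing of $aA$. By \eqref{eq:compare}, its winding number is within $2$ of both $t_a(x)$ and $t_a(xT^k)$.

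(iii) Exchanging $x$ and $xT^k$ if necessary, assume $k\geq 0$. The curve $T^k\beta$ meets $\beta'$ in $k$ points. At each of them $T^k\beta$ passes $\beta'$ from left to right, and so $\beta'$ passes $T^k\beta$ from right to left. The same holds after applying $x$. Choose upward crossings $p\subset x\beta'$ and $q\subset xT^k\beta$ of $aA$ with $w(q)=t_a(xT^k)$. Lemma~\ref{lem:wind} gives $w(q)-w(p)\leq k+1$ and $w(p)-w(q)\leq 1$. Finally, $w(p)$ is within $1$ of $t_a(x)$ by \eqref{eq:compare}.

(iv) A crossing of $aA$ contained in $\beta'$ misses both $\beta$ and $x\beta$. Its winding number is thus within $1$ of both $t_a(1)$ and $t_a(x)$.
\end{proof}

\section{Elements with unbalanced twisting}

Choose a smooth flow on $S$, supported in a thin annulus around $\beta$, that has $\beta$ as an orbit of period one. Let $h\in G$ be its time-$11$ map. Then $h$ fixes $\beta$ pointwise. The time-$11$ map of the lifted flow fixes some points of $\hat S$ and acts as $\tau^{11}$ on the lift of $\beta$. Therefore
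\begin{equation}\label{eq:h}
d(1,h)\geq 11,\qquad\text{and}\qquad t_a(xh)=t_a(x)\ \text{ for all } a,x\in\Gamma.
\end{equation}

Fix an integer $K\geq 20$. Let $k_0,k_1,\dots$ be the sequence that repeats the block $9K,9K,-6K,-6K,-6K$, and put
\[ x_0=1,\qquad x_{j+1}=x_jT^{k_j}h,\qquad t_j=t_{x_j}. \]
Then $x_{5m}=f_K^m$, with $f_K$ as in the introduction. The block sums to zero, so $f_K$ is a product of five conjugates of $h$ by powers of $T$. In particular $f_K\in G$. Since $d(x_j,x_jT^{k_j})=0$, \eqref{eq:h} gives
\begin{equation}\label{eq:step}
d(x_j,x_{j+1})\geq 11,\qquad t_j(x_{j+1})=k_j.
\end{equation}
Also, $t_a(x_{j+1})=t_a(x_jT^{k_j})$, so parts (ii) and (iii) of Proposition~\ref{prop:twist} apply to the difference $t_a(x_{j+1})-t_a(x_j)$.

The next lemma is the standard way of iterating Behrstock's inequality.

\begin{lemma}\label{lem:order}\leavevmode
\begin{enumerate}[(i)]
\item If $y\in\Gamma$ and $|t_j(y)-k_j|>4$, then $|t_l(y)|\leq 8$ for all $l>j$.
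\item If $0\leq j<n$, then $|t_j(x_0)|\leq 8$ and $|t_j(x_n)-k_j|\leq 4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:step} and Proposition~\ref{prop:twist}(i), $t_{j+1}(y)$ is within $4$ of $t_{j+1}(x_j)$. By Proposition~\ref{prop:twist}(ii), the latter is within $4$ of $t_{j+1}(x_{j+1})=0$. So $|t_{j+1}(y)|\leq 8$. This implies $|t_{j+1}(y)-k_{j+1}|>4$, and we continue by induction.

(ii) The first bound follows from (i), since $t_0(x_0)=0$. The second holds for $j=n-1$ by \eqref{eq:step}. If it failed for some $j<n-1$, then (i) would give $|k_{n-1}|=|t_{n-1}(x_n)|\leq 8$, which is false.
\end{proof}

\begin{lemma}\label{lem:onestep}
For all $a\in\Gamma$ and $n\geq 1$ we have
\[ -7K<t_a(x_n)-t_a(x_0)<10K. \]
\end{lemma}

\begin{proof}
Write $u_j=t_a(x_j)$. Suppose that $0\leq j<n$ and $d(a,x_j)>5$. By Lemma~\ref{lem:order}(ii), the numbers $t_j(x_0)$ and $t_j(x_n)$ differ by more than $8$, so one of them differs from $t_j(a)$ by more than $4$. By Proposition~\ref{prop:twist}(i), $u_j$ is then within $4$ of $u_0$ or of $u_n$. By Proposition~\ref{prop:twist}(ii), $u_{j+1}$ is within $4$ of $u_j$.

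For $0<i<n$, this applies to $j=i-1$ or to $j=i$, because $d(x_{i-1},x_i)>10$. Hence each of $u_0,\dots,u_n$ is within $8$ of $u_0$ or of $u_n$. Let $j$ be the largest index less than $n$ with $|u_j-u_0|\leq 8$. Then $|u_{j+1}-u_n|\leq 8$, so $u_n-u_0$ is within $16$ of $u_{j+1}-u_j$. By Proposition~\ref{prop:twist}(iii), this last difference lies in $[-6K-2,\,9K+2]$. As $K>18$, the lemma follows.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ act on $X=\Gamma$ by left multiplication, and let $K\geq 20$ be an integer. For $a,b\in\Gamma$ with $d(a,b)>10$, define a wall $W(a,b)$ by
\begin{align*}
W(a,b)^-&=\{x\in\Gamma : t_a(x)\leq K \text{ and } t_b(x)\leq K\},\\
W(a,b)^+&=\{x\in\Gamma : t_a(x)\geq 8K \text{ and } t_b(x)\geq 8K\}.
\end{align*}
These walls form a $G$-invariant family $\W_K$. Let $N_K$ be its counting function. Note that
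\begin{equation}\label{eq:gap}
N_K(x,y)=0\quad\text{if } t_a(y)-t_a(x)<7K \text{ for all } a\in\Gamma.
\end{equation}

\smallskip
\noindent\textbf{The quasi-morphisms.}
Consider two walls $W(a,b)$ and $W(a',b')$. After exchanging $a$ and $b$ if necessary, $d(a,a')>5$. The number $t_a(a')$ is more than $4$ away from one of the rays $(-\infty,K]$ and $[8K,\infty)$. So $|t_a(x)-t_a(a')|>4$ for all $x$ in one side of $W(a,b)$. Likewise $|t_{a'}(x)-t_{a'}(a)|>4$ for all $x$ in one side of $W(a',b')$. These two sides are disjoint by Proposition~\ref{prop:twist}(i). Thus no two walls of $\W_K$ cross.

If $f\in G$ is close to the identity, then $f\beta$ misses $\beta'$, and so $N_K(1,f)=0$ by Proposition~\ref{prop:twist}(iv) and \eqref{eq:gap}. By Lemma~\ref{lem:count},
\[ \varphi_K(f)=N_K(1,f)-N_K(f,1) \]
is a quasi-morphism on $G$ of defect at most $9$.

\smallskip
\noindent\textbf{Their values.}
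Let $m\geq 1$. By \eqref{eq:step} we may form the walls $W_i=W(x_{5i},x_{5i+1})\in\W_K$ for $0\leq i<m$. Since $k_{5i}=k_{5i+1}=9K$, Lemma~\ref{lem:order}(ii) shows that $1\in W_i^-$ and $f_K^m\in W_i^+$. If $y\notin W_i^+$, then $t_j(y)<8K$ for $j=5i$ or $j=5i+1$, and so $y\in W_{i+1}^-$ by Lemma~\ref{lem:order}(i). Hence $W_0<\dots<W_{m-1}$, and $N_K(1,f_K^m)\geq m$.

On the other hand, Lemma~\ref{lem:onestep} and \eqref{eq:gap} give $N_L(f_K^m,1)=0$ for $L\geq K$, and $N_L(1,f_K^m)=0$ for $L\geq 2K$. Therefore
\begin{equation}\label{eq:values}
\varphi_K(f_K^m)\geq m,\qquad\text{and}\qquad \varphi_L(f_K^m)=0\ \text{ for } L\geq 2K.
\end{equation}

Now take a non-trivial finite linear combination of $\varphi_{32},\varphi_{64},\varphi_{128},\dots$, and let $K$ be the smallest index with non-zero coefficient. By \eqref{eq:values}, the combination is unbounded on the powers of $f_K$. So these quasi-morphisms are linearly independent in $\QH(G)$.
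\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cl}]
Invariance of $N_K$ gives $\varphi_K(f^{-1})=-\varphi_K(f)$. A product of $n$ commutators has $4n$ factors whose values cancel in pairs, so $|\varphi_K|\leq 36n$ on it. Now apply \eqref{eq:values}.
\end{proof}

We end by noting that the same proof gives two further results of \cite{BHW}.

\subsection{Area-preserving case}
Given an area form on $S$, choose the coordinates on $A$ so that it is a constant multiple of $ds\wedge dr$, and choose the flow defining $h$ to be Hamiltonian. Then $T$ preserves area, so $f_K$ is Hamiltonian, being a product of conjugates of $h$ by powers of $T$. Thus $\varphi_{32},\varphi_{64},\dots$ remain independent modulo bounded functions on $\mathrm{Ham}(S)$.

\subsection{Homeomorphisms}
No element of $\Gamma$ was differentiated above, and Lemma~\ref{lem:wind} holds for topological arcs. So the proof also applies with $G=\Homeo_0(S)$, and shows that $\QH(\Homeo_0(S))$ has infinite dimension.

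\end{document}
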